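\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{property}{Property}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\bbR{\mathbb{R}}
\def\cX{\mathcal{X}}
\def\cU{\mathcal{U}}
\def\sA{\mathsf{A}}
\DeclareMathOperator{\inter}{int}

\title{Hill-Climbing Without Heights: Complexity Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the search for an $\eps$-stationary point of a smooth function when only its gradient can be queried. We show that randomized hill-climbing succeeds with $\tilde O(\eps^{-4/3})$ queries in dimension two, which disproves a conjecture of Chewi, Bubeck and Salim, and with $\tilde O(\eps^{-7/4})$ queries in dimension three. On the cube, it improves on the published bounds in every dimension $d\ge3$, although these allow the use of function values.
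\end{abstract}

\section{Introduction}
\label{sec:intro}

Following the gradient is one of the oldest ideas in optimization, and is usually traced to Cauchy \cite{cauchy}.\footnote{We maximize throughout. Most of the literature that we cite minimizes, which only changes a sign.} Let $f$ be a function on $\bbR^d$ whose gradient is $L$-Lipschitz, and suppose that $\sup f-f(x_0)\le\Delta$. Gradient ascent builds the sequence
\begin{equation}\label{ascent}
x(0)=x_0;\qquad x(k+1)=x(k)+L^{-1}\nabla f(x(k)),\quad k\ge0,
\end{equation}
and it reaches a point where $\|\nabla f\|\le\eps$ within $O(L\Delta/\eps^2)$ steps \cite{nesterov}. The scheme \eqref{ascent} sees the slopes of the landscape but never its heights. In some applications slopes are all there is, for example when $f$ is a log-density known only through its score.

Carmon, Duchi, Hinder and Sidford \cite{carmon} proved that the rate $\eps^{-2}$ cannot be improved when the dimension is a large enough power of $1/\eps$. In fixed dimension, the question goes back to Vavasis \cite{vavasis}, who worked on the unit cube. There, Bubeck and Mikulincer \cite{bubeck} obtained the rates $\tilde O(\eps^{-(d-1)/2})$ and $\tilde O(\eps^{-2(d-1)/(d+1)})$, where $\tilde O$ hides logarithmic factors. Hollender and Zampetakis \cite{hollender} removed the logarithm from the first of these, and obtained $O(\eps^{-(d-1)})$ on $\bbR^d$. Their bound is optimal in the plane, but in dimension three it is no better than gradient ascent, and they single out that dimension as an open problem. More recent work on this type of algorithm deals with parallel queries \cite{zhou25} and with higher-order smoothness \cite{zhou26}. These algorithms compare the heights of distant points, and so they rely on the values of $f$.

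Chewi, Bubeck and Salim \cite{chewi} asked what happens without those values. They proved that deterministic algorithms then need $\Omega(\eps^{-2})$ queries in every dimension, and that the randomized complexity on the line is $\Theta(\eps^{-1})$. They closed their paper with the conjecture that randomization stops helping as soon as $d=2$: ``can one prove a $\Omega(1/\eps^2)$ complexity lower bound for randomized algorithms which only make first-order queries in dimension two?''

We show here that the answer is no, and that it is also no in dimension three. Using only gradients, one can find an $\eps$-stationary point with
\[
\tilde O(\eps^{-4/3})\ \text{ queries on }\bbR^2,
\qquad
\tilde O(\eps^{-7/4})\ \text{ queries on }\bbR^3.
\]
We know of no published algorithm that beats $\eps^{-2}$ on $\bbR^3$, even with function values. On the unit cube we obtain the exponents $2/3$, $7/8$ and $16/15$ in dimensions two, three and four, and an exponent smaller than $2(d-1)/(d+1)$ in every dimension $d\ge3$. We do not determine the optimal exponents. In the plane, the best lower bound remains $\Omega(\eps^{-1})$.

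Our argument has parallels with the analysis by Arias-Castro and Qiao \cite{acq} of the hill-climbing approach to clustering of Fukunaga and Hostetler \cite{fukunaga}. They show that a hill-climbing sequence does not have to be accurate to end at the right place. It only has to remain in a tube around the gradient line, and inside a level cluster, which it cannot leave because the surrounding ground is lower. They then show that this confinement survives two changes: restricting the moves to a discrete set of points, called medoids, and replacing $f$ with a uniformly accurate estimate. A similar confinement appears here at every scale. Our tube is a chain of large blocks, our medoids lie on the walls of the blocks, and our estimate of $f$ is built from gradients by Monte Carlo integration. It turns out that an estimate accurate enough to confine the climb is cheaper than the climb itself. The theorems of \cite{acq} concern Morse densities and do not count queries, so we prove what we need directly.

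Our ingredients have a history. Confining the flow with a linearly tilted function, and alternating cuts with climbs, is due to \cite{bubeck}, and was adapted to unbounded domains in \cite{hollender}. For local search on graphs, cuts go back to Llewellyn, Tovey and Trick \cite{llewellyn}, and starting from the best point of a random sample to Aldous \cite{aldous}. Stratified quadrature is due to Bakhvalov \cite{bakhvalov} and Haber \cite{haber}, and we share integrals across scales in the manner of multilevel Monte Carlo \cite{heinrich}.

Section~\ref{sec:setting} fixes the model and the notation. Following \cite{acq}, we speak of an {\em algorithm} when the heights are supplied and of a {\em method} when they are estimated. Section~\ref{sec:algorithms} analyzes a prototype algorithm. Section~\ref{sec:methods} turns it into a method and proves the main result, and Section~\ref{sec:box} treats the cube. Section~\ref{sec:discussion} lists some open questions. Two elementary proofs are deferred to the Appendix.

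\section{Setting}
\label{sec:setting}

The dimension $d\ge2$ is fixed, and $C$ denotes a positive constant that depends only on $d$ and may change from line to line.

\subsection{The function $f$}

By a {\em box} we mean a product of $d$ closed intervals of positive, possibly infinite, length. The domain $\cX$ is a box, the main examples being $\bbR^d$ and $[0,1]^d$. All interiors $\inter(\cdot)$ and boundaries $\partial(\cdot)$ are taken relative to $\cX$. The function $f:\cX\to\bbR$ is differentiable, with an $L$-Lipschitz gradient. A {\em query} at $x\in\cX$ returns $\nabla f(x)$ and nothing else. Only queries are counted.

A point $x$ is {\em $\eps$-stationary} if
\[
\nabla f(x)^\top(y-x)\le\eps\|y-x\|,\quad\forall y\in\cX.
\]
On $\bbR^d$ this says that $\|\nabla f(x)\|\le\eps$. On the cube it is the notion of approximate KKT point used in \cite{vavasis,bubeck,hollender}.

Consider the function $u\mapsto(4L/\eps^2)f(\eps u/(2L))$. Its gradient is $1$-Lipschitz, and its $2$-stationary points correspond to the $\eps$-stationary points of $f$. This rescaling multiplies heights by $4L/\eps^2$ and lengths by $2L/\eps$. Except in the statements of Theorems~\ref{thm:main} and~\ref{thm:box}, we assume that it has been applied, and {\em stationary} means $2$-stationary. In particular,
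\begin{equation}\label{taylor}
\big|f(y)-f(x)-\nabla f(x)^\top(y-x)\big|\le\tfrac12\|y-x\|^2,\quad\forall x,y\in\cX.
\end{equation}

\subsection{Ascent steps}

The {\em ascent step} from $x$ leads to the projection of $x+\nabla f(x)$ onto $\cX$, denoted $x^+$. It costs one query. The following facts are standard, and are proved in the Appendix.

\begin{lemma}\label{lem:step}
Let $x\in\cX$.\\
(a) If $\|x^+-x\|\le1$, then $x^+$ is stationary.\\
(b) If $\|x^+-x\|>1$, then $f(y)-f(x)\ge\frac12\|y-x\|$ for all $y$ on the segment $[x,x^+]$.\\
(c) We have $f(x^+)\ge f(y)-\|y-x\|^2$ for all $y\in\cX$.
\end{lemma}

All our procedures stop altogether as soon as an ascent step falls in case (a). We then say that they {\em find a stationary point}.

\subsection{Traps}

For $x\in\cX$ and $\alpha\in[0,1/2]$, define the tilted function
\[
\phi_{x,\alpha}(y):=f(y)-f(x)-\alpha\|y-x\|.
\]
An open subset $\Omega$ of $\cX$ is an {\em $\alpha$-trap for $x$} if $x\in\Omega$ and $\phi_{x,\alpha}<0$ on $\partial\Omega$. The set $\cX$ has empty boundary, so it is a trap for each of its points. Traps take the place that level clusters have in \cite{acq}, and the tilt serves to convert distance into height.

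\begin{lemma}\label{lem:trap}
Let $0\le\alpha\le\alpha'\le1/2$, let $x\in\cX$, and write $\phi=\phi_{x,\alpha}$.\\
(a) For all $y,z\in\cX$, we have $\phi(z)-\phi(y)\ge\phi_{y,\alpha'}(z)+(\alpha'-\alpha)\|z-y\|$.\\
(b) If $\Omega'$ is open, $y\in\Omega'$, and $\phi(b)<\phi(y)$ for all $b\in\partial\Omega'$, then $\Omega'$ is an $\alpha'$-trap for $y$.\\
(c) If $\Omega$ is an $\alpha$-trap for $x$, then a segment that meets $\Omega$ and on which $\phi\ge0$ is contained in $\Omega$.\\
(d) If $\Omega$ is an $\alpha$-trap for $x$ and $\|x^+-x\|>1$, then $\phi(x^+)\ge0$, $f(x^+)\ge f(x)+1/2$, and $\Omega$ is an $\alpha$-trap for $x^+$.
\end{lemma}

\begin{proof}
By the triangle inequality, $\phi(z)-\phi(y)\ge f(z)-f(y)-\alpha\|z-y\|$, which is (a). Taking $z=b$ in (a) gives (b). The segment in (c) is connected and misses $\partial\Omega$, so it lies in $\Omega$. For (d), Lemma~\ref{lem:step}(b) gives the bound on $f(x^+)$ and shows that $\phi\ge0$ on $[x,x^+]$. Hence $x^+\in\Omega$ by (c), and we conclude with (b).
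\end{proof}

\section{Complexity: Algorithms}
\label{sec:algorithms}

We now describe a prototype, which we call a {\em round}, that takes a trap and either makes a long move or produces a much smaller trap. In this section, approximate heights are assumed to be available.

\subsection{Blocks, walls and medoids}

A round receives a point $x$, two tilts $0\le\alpha\le\alpha'\le1/2$, an $\alpha$-trap $\Omega$ for $x$, a bounded box $Q\subset\cX$ containing $x$, an accuracy $\eta>0$, and two powers of two, $2\le m\le n$. We write $\phi$ for $\phi_{x,\alpha}$.

Dividing each side of $Q$ into $m$ equal parts cuts $Q$ into $m^d$ closed {\em blocks}. A {\em wall} is a facet of a block that is not contained in a facet of $\cX$. A wall either is shared by two blocks or lies in $\partial Q$. The next fact is proved in the Appendix.

\begin{lemma}\label{lem:boundary}
Every boundary point of a union of blocks lies on a wall that belongs to exactly one block of the union.
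\end{lemma}

Dividing each side of $Q$ into $n$ equal parts defines a {\em grid} of $(n+1)^d$ points, which cuts each wall into $(n/m)^{d-1}$ closed {\em tiles}. Let $w$ be the length of the longest side of $Q$ divided by $n$. The {\em medoid} of a tile with center $c$ is a vertex of the tile that maximizes $v\mapsto\nabla f(c)^\top v$. It is a grid point, and finding it costs one query. Here and below, ties are broken by a fixed rule.

The round relies on the following three properties.

\begin{property}[\em The grid is fine]\label{p1}
We have $d(w^2+w)\le\eta$.
\end{property}

\begin{property}[\em The heights are accurate]\label{p2}
We have access to a function $\hat h$ such that $|\hat h(v)-(f(v)-f(x))|\le\eta$ at every grid point $v$.
\end{property}

\begin{property}[\em Short climbs are available]\label{p3}
We have access to a subroutine, the {\em climber}, which takes a point $y$ and an $\alpha'$-trap $\Omega'$ for $y$, and either finds a stationary point or returns $y'\in\Omega'$ with $\phi(y')\ge\phi(y)+8\eta$.
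\end{property}

The {\em score} of a wall $W$ is
\[
\sigma(W):=\max\big\{\hat h(v)-\alpha\|v-x\|\ :\ v\text{ is the medoid of a tile of }W,\ v\in\Omega\big\},
\]
with $\max\emptyset=-\infty$. When the score is finite, $v(W)$ denotes a medoid that attains it. The score summarizes the whole part of the wall that lies in the trap, no matter how large the gradient is there.

\begin{lemma}\label{lem:score}
Assume Properties \ref{p1} and \ref{p2}, and let $W$ be a wall.\\
(a) If $\sigma(W)$ is finite, then $v(W)\in W\cap\Omega$ and $\phi(v(W))\ge\sigma(W)-\eta$.\\
(b) For all $b\in W\cap\Omega$, we have $\phi(b)\le\max\{\eta,\ \sigma(W)+2\eta\}$.
\end{lemma}

\begin{proof}
Part (a) is immediate from Property~\ref{p2}. For (b), we may assume that $\phi(b)>\eta$. Take a tile of $W$ containing $b$, with center $c$ and medoid $v$. A linear function attains its maximum over the tile at a vertex, so that $\nabla f(c)^\top y\ge\nabla f(c)^\top b$ for all $y\in[b,v]$. Both $\|y-c\|^2$ and $\|b-c\|^2$ are at most $dw^2/4$, and two applications of \eqref{taylor} at $c$ give $f(y)\ge f(b)-dw^2/4$. Since $\|y-b\|\le dw$, Property~\ref{p1} yields
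\[
\phi(y)\ge\phi(b)-\eta>0,\quad\forall y\in[b,v].
\]
By Lemma~\ref{lem:trap}(c), $v\in\Omega$. Hence $v$ takes part in the score, and $\sigma(W)\ge\phi(v)-\eta\ge\phi(b)-2\eta$.
\end{proof}

\subsection{Prototype}

A round has four steps.

\begin{enumerate}
\item {\em Sample.} Draw $\lceil m^{d/2}\rceil$ walls independently and uniformly at random, and score them. Let $\tau$ be the larger of $\eta$ and the best score found. If the best score is at least $\eta$, let $x_1:=v(W)$ for a wall $W$ that attains it. Otherwise, let $x_1:=x$.

\item {\em Climb.} Apply the climber to $(x_1,\Omega)$, obtaining $x_2$. If $x_2\notin\inter Q$, exit with $x_2$.

\item {\em Spread.} Visit a block that contains $x_2$. Whenever a block is visited, score all its walls, and treat each wall $W$ with $\sigma(W)>\tau$ as follows. If $W\subset\partial Q$, exit with $v(W)$. Otherwise, visit the block on the other side of $W$, unless it has been visited already. When the search ends, let $\cU$ be the union of the visited blocks, let $\Omega':=\Omega\cap\inter\cU$, and let $\sigma_*$ be the best score among the walls of the visited blocks.

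\item {\em Climb again.} If $\sigma_*>\tau+3\eta$, let $x_3:=v(W)$ for a wall $W$ of a visited block that attains $\sigma_*$. Otherwise, let $x_3:=x_2$. Apply the climber to $(x_3,\Omega')$, obtaining $x_4$. Return $x_4$ together with a visited block $B$ that contains it.
\end{enumerate}

\begin{theorem}\label{thm:prototype}
Under Properties \ref{p1}--\ref{p3}, the climber is called at most twice, each time on a valid input, and the round ends in one of the following ways:\\
(i) it finds a stationary point;\\
(ii) it exits with a point $y\in\Omega\setminus\inter Q$ such that $\phi(y)\ge0$;\\
(iii) it returns a point $x_4$ and a block $B$ such that $\Omega\cap\inter B$ is an $\alpha'$-trap for $x_4$.
\end{theorem}

\begin{proof}
We go through the steps, assuming that the climber does not find a stationary point.

{\em The first climb.}
We have $x_1\in\Omega$ and $\phi(x_1)\ge\tau-\eta\ge0$. This follows from Lemma~\ref{lem:score}(a) when the best score is at least $\eta$, and from $\tau=\eta$ and $\phi(x)=0$ when it is not. As $\phi<0$ on $\partial\Omega$, Lemma~\ref{lem:trap}(b) shows that $\Omega$ is an $\alpha'$-trap for $x_1$. The first call is therefore valid, and
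\begin{equation}\label{x2}
x_2\in\Omega,\qquad\phi(x_2)\ge\tau+7\eta.
\end{equation}
An exit in Step 2 is thus of type (ii). So is an exit in Step 3, since then $v(W)\in\Omega\cap\partial Q$ and $\phi(v(W))>\tau-\eta\ge0$. From now on we assume that there is no exit.

{\em The visited region.}
Let $b\in\Omega\cap\partial\cU$. By Lemma~\ref{lem:boundary}, $b$ lies on a wall $W$ that belongs to exactly one visited block. If we had $\sigma(W)>\tau$, the search would have exited or crossed $W$. Hence $\sigma(W)\le\tau$, and Lemma~\ref{lem:score}(b) gives
\begin{equation}\label{low}
\phi\le\tau+2\eta\quad\text{on }\Omega\cap\partial\cU.
\end{equation}
Because $\partial\Omega'\subset\partial\Omega\cup(\Omega\cap\partial\cU)$, the same bound holds on $\partial\Omega'$.

{\em The second climb.}
We claim that $x_3\in\Omega\cap\cU$ and
\begin{equation}\label{x3}
\phi(x_3)>\tau+2\eta,\qquad\phi(x_3)\ge\sigma_*-\eta.
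\end{equation}
When $\sigma_*>\tau+3\eta$ this is Lemma~\ref{lem:score}(a), and otherwise it follows from \eqref{x2}. By \eqref{low}, $x_3\notin\partial\cU$, so that $x_3\in\Omega'$. By Lemma~\ref{lem:trap}(b), $\Omega'$ is an $\alpha'$-trap for $x_3$. The second call is therefore valid, and it returns $x_4\in\Omega'\subset\cU$.

{\em Conclusion.}
By \eqref{x3} and Property~\ref{p3}, $\phi(x_4)>\max\{\eta,\ \sigma_*+2\eta\}$. Every point of $\partial B$ lies on a wall of $B$, by Lemma~\ref{lem:boundary}, and those walls have scores at most $\sigma_*$. Thus Lemma~\ref{lem:score}(b) gives $\phi<\phi(x_4)$ on $\Omega\cap\partial B$. In particular, $x_4\in\Omega\cap\inter B$. We also have $\phi<0<\phi(x_4)$ on $\partial\Omega$. The boundary of $\Omega\cap\inter B$ is contained in $\partial\Omega\cup(\Omega\cap\partial B)$, so (iii) follows from Lemma~\ref{lem:trap}(b).
\end{proof}

\begin{remark}
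The set $\cU$ is a tube around a gradient line. Indeed, take $\cX=\bbR^d$. The function $\phi$ does not decrease along the gradient line that starts at $x_2$ as long as $\|\nabla f\|\ge1/2$ on it. By \eqref{x2} and \eqref{low}, the line stays in $\cU$ at least until it meets a stationary point. Step 3 follows this line one block at a time, without ever computing it.
\end{remark}

The purpose of Step 1 is to keep this tube small.

\begin{lemma}\label{lem:count}
Suppose that the walls in Step 1 are drawn independently of $\hat h$, and let $\Lambda\ge1$. With probability at least $1-e^{-\Lambda}$, the round scores at most $C\Lambda m^{d/2}$ walls.
\end{lemma}

\begin{proof}
Condition on $\hat h$. This fixes all the scores, and we rank the walls by decreasing score. There are at most $2dm^d$ walls. Let $k:=\lceil2d\Lambda m^{d/2}\rceil$. If $k$ or more walls have a score above $\tau$, then none of the top $k$ walls was drawn. This has probability at most
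\[
\exp\big(-k\,m^{d/2}/(2dm^d)\big)\le e^{-\Lambda}.
\]
Otherwise, at most $k$ blocks are visited, because each block after the first is entered through a different wall with a score above $\tau$. Each block has at most $2d$ walls.
\end{proof}

\section{Complexity: Methods}
\label{sec:methods}

It remains to supply the heights and the climber. We estimate the former from gradients, and we obtain the latter by recursion.

\subsection{Estimating the heights}

For $a,b\in\cX$ and an integer $k\ge1$, draw $s_1,\dots,s_k$ independently, with $s_i$ uniform on $[(i-1)/k,\,i/k]$, and define
\[
I_k(a,b):=\frac1k\sum_{i=1}^k\nabla f\big(a+s_i(b-a)\big)^\top(b-a).
\]
This is the stratified rule of \cite{bakhvalov,haber}. It costs $k$ queries.

\begin{lemma}\label{lem:quadrature}
If $\|b-a\|\le\ell$ and $t>0$, then
\[
\mathbb{P}\Big(\big|I_k(a,b)-(f(b)-f(a))\big|>t\Big)\le2\exp\big(-2t^2k^3/\ell^4\big).
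\]
\end{lemma}

\begin{proof}
The expectation of $I_k(a,b)$ is $\int_0^1\nabla f(a+s(b-a))^\top(b-a)\,{\rm d}s=f(b)-f(a)$. Since $\nabla f$ is $1$-Lipschitz, each of the $k$ independent terms, with its factor $1/k$, ranges over an interval of length at most $r:=\ell^2/k^2$. By Hoeffding's inequality \cite{hoeffding}, such a sum deviates from its mean by more than $t$ with probability at most $2\exp(-2t^2/(kr^2))$.
\end{proof}

Thus two points at distance $R$ can be compared, to an accuracy of order $R$, with about $R^{2/3}$ queries. Ascent steps may need $R$ queries to gain that much height. To compare many points, we let them share the long segments.

Consider the grid of a round, index its points by $\{0,\dots,n\}^d$, and let $N:=\log_2n$. For $0\le i\le N$, let $\pi_i(v)$ be the grid point obtained by rounding each index of $v$ down to a multiple of $2^i$. Thus $\pi_0(v)=v$. For $i<N$, the {\em level-$i$ link} of $v$ is the segment from $\pi_{i+1}(v)$ to $\pi_i(v)$. The level-$N$ link of $v$ is the segment from $x$ to $\pi_N(v)$. A level-$i$ link is determined by $\pi_i(v)$, and has length at most $\sqrt d\,2^iw$. The $N+1$ links of $v$ form a path from $x$ to $v$.

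Fix a number
\begin{equation}\label{Lambda}
\Lambda\ge3d\log_2n.
\end{equation}
To each level-$i$ link we attach an independent estimate $I_k$, with $k=\lceil\Lambda2^{4i/3}\rceil$. We define $\hat h(v)$ as the sum of the estimates attached to the links of $v$. The random numbers behind these estimates are regarded as drawn in advance. An estimate is only computed when it is first needed, and it is then stored.

\begin{lemma}\label{lem:cost}
Assume Property~\ref{p1} and \eqref{Lambda}. With probability at least $1-2e^{-\Lambda}$, Property~\ref{p2} holds and the number of queries made by the round, apart from those of the climber, is at most
\begin{equation}\label{cost}
C\Lambda^3m^{d/2}\Big[(n/m)^{d-1}+n^{4/3}m^{-2/3}\Big].
\end{equation}
\end{lemma}

\begin{proof}
{\em Accuracy.}
Apply Lemma~\ref{lem:quadrature} to a level-$i$ link, with $t=\eta/\Lambda$. We have $k^3\ge\Lambda^32^{4i}$ and $\ell^4=d^22^{4i}w^4\le2^{4i}\eta^2$. The error on the link therefore exceeds $\eta/\Lambda$ with probability at most $2e^{-2\Lambda}$. There are at most $(N+1)(n+1)^d$ links, and $2(N+1)(n+1)^d\le n^{3d}\le e^\Lambda$. Hence, with probability at least $1-e^{-\Lambda}$, every link has an error of at most $\eta/\Lambda$. As $N+1\le\Lambda$, Property~\ref{p2} follows.

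{\em Number of queries.}
By Lemma~\ref{lem:count}, with probability at least $1-e^{-\Lambda}$, at most $P:=C\Lambda m^{d/2}$ walls are scored. Finding their medoids takes at most $P(n/m)^{d-1}$ queries. Now fix a level $i$, and let $\rho:=2^i$. The map $\pi_i$ takes at most $C(n/\rho)^d$ values on the whole grid, and at most $C\max\{1,n/(m\rho)\}^{d-1}$ values on the grid points of any one wall. The level-$i$ links that are needed thus cost at most $C\Lambda G(\rho)$ queries, where
\[
G(\rho):=\rho^{4/3}\min\Big\{(n/\rho)^d,\ P\max\{1,n/(m\rho)\}^{d-1}\Big\}.
\]
We bound $G$ on three ranges.
\begin{itemize}
\item For $1\le\rho\le n/m$, we have $G(\rho)\le P(n/m)^{d-1}\rho^{7/3-d}$. This bound is monotone in $\rho$, so it is at most $P\max\{(n/m)^{d-1},(n/m)^{4/3}\}$.
\item For $n/m\le\rho\le n/\sqrt m$, we have $G(\rho)\le P\rho^{4/3}\le Pn^{4/3}m^{-2/3}$.
\item For $\rho\ge n/\sqrt m$, we have $G(\rho)\le n^d\rho^{4/3-d}\le m^{d/2}n^{4/3}m^{-2/3}$.
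\end{itemize}
Summing over the $N+1\le\Lambda$ levels gives \eqref{cost}.
\end{proof}

The two terms in \eqref{cost} are the cost of scanning the walls and the cost of carrying the height from one wall to another. We balance them as follows. When $d=2$, we take $m=32$, and $n$ will be at least $32$. When $d\ge3$, we let $m$ be the smallest power of two such that $m\ge n^{(3d-7)/(3d-5)}$, and then $\sqrt n\le m\le n$. With this choice, which is in force from now on, \eqref{cost} is at most
\begin{equation}\label{gamma}
C\Lambda^3n^{\gamma_d},\qquad\text{where}\quad\gamma_2:=\frac43,\qquad\gamma_d:=\frac{3d^2-3d-4}{2(3d-5)}\quad\text{for }d\ge3.
\end{equation}
In particular, $\gamma_3=7/4$. What matters next is that $\gamma_2$ and $\gamma_3$ are smaller than $2$.

\subsection{Dimensions two and three}

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, and let $\cX$ be any box, for example $\bbR^d$. Given $x_0\in\cX$ and $L,\Delta,\eps>0$, set $T:=\max\{2,L\Delta/\eps^2\}$. There is a randomized method with the following guarantee. For every $f$ with an $L$-Lipschitz gradient and $\sup f-f(x_0)\le\Delta$, it makes at most
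\[
CT^{2/3}(\log T)^5\quad\text{if }d=2,\qquad\qquad CT^{7/8}(\log T)^5\quad\text{if }d=3,
\]
gradient queries, and returns an $\eps$-stationary point with probability at least $1-1/T$.
\end{theorem}

\begin{proof}
After rescaling, $\sup f-f(x_0)\le4T$. Define
\[
J:=\lceil\log_8(32T)\rceil,\qquad R_j:=8^j,\qquad\alpha_j:=\frac12-\frac{j}{4J},\qquad0\le j\le J.
\]
We construct procedures $\sA_0,\dots,\sA_J$. The input of $\sA_j$ is a point $x$ together with an $\alpha_j$-trap $\Omega$ for $x$. Its task is either to find a stationary point or to return a point $y$ such that
\begin{equation}\label{task}
y\in\Omega,\qquad\phi_{x,\alpha_j}(y)\ge0,\qquad\|y-x\|\ge R_j.
\end{equation}

{\em The procedures.}
The procedure $\sA_0$ takes one ascent step. It performs its task by Lemma~\ref{lem:step}(a) and Lemma~\ref{lem:trap}(d).

For $j\ge1$, the procedure $\sA_j$ runs a round with
\[
Q=\cX\cap\big(x+[-R_j,R_j]^d\big),\qquad\alpha=\alpha_j,\qquad\alpha'=\alpha_{j-1},\qquad\eta=\frac{R_j}{256J}.
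\]
We let $n$ be the smallest power of two such that $n\ge5000J\sqrt{R_j}$, and we use $\sA_{j-1}$ as the climber. If the round exits with a point, $\sA_j$ returns that point. If the round returns $(x_4,B)$, then $\sA_j$ calls $\sA_{j-1}$ a third time, on $(x_4,\Omega\cap\inter B)$.

Every round uses fresh random numbers, and $\Lambda=C_1\log T$. Since $n\le CT$ in all rounds, \eqref{Lambda} holds when $C_1$ is large enough. The method consists in running $\sA_J$ on $(x_0,\cX)$.

{\em The properties.}
We have $w\le2R_j/n\le\sqrt{R_j}/(2500J)$. As $d\le3$, this gives $d(w^2+w)\le6R_j/(2500J)\le\eta$, which is Property~\ref{p1}.

Call a round {\em good} if the event in Lemma~\ref{lem:cost} occurs, so that Property~\ref{p2} holds. Conditionally on what precedes it, each round is good with probability at least $1-2e^{-\Lambda}$. There are at most $3^J\le R_J\le256T$ rounds. Hence, when $C_1$ is large enough, all of them are good with probability at least $1-1/T$. We work on this event.

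Suppose that $\sA_{j-1}$ performs its task. If it returns $y'$ when started at $y$, then Lemma~\ref{lem:trap}(a) and \eqref{task} give
\[
\phi_{x,\alpha_j}(y')-\phi_{x,\alpha_j}(y)\ge(\alpha_{j-1}-\alpha_j)R_{j-1}=\frac{R_j}{32J}=8\eta.
\]
This is Property~\ref{p3}.

{\em Correctness.}
We apply Theorem~\ref{thm:prototype} to the round of $\sA_j$. In case (i) there is nothing to prove. In case (ii), the point lies in $\cX\setminus\inter Q$, so it is at distance at least $R_j$ from $x$, and \eqref{task} holds. In case (iii), the third call has a valid input. Since $m\ge32$ in both dimensions, the diameter of $B$ is at most $2\sqrt3R_j/32<R_{j-1}$. No point of $B$ is then far enough from $x_4$ to be returned, so the third call finds a stationary point. By induction, every $\sA_j$ performs its task.

If $\sA_J$ returned a point $y$ as in \eqref{task}, we would have $f(y)-f(x_0)\ge R_J/4\ge8T$, which is impossible. Therefore $\sA_J$ finds a stationary point.

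{\em Number of queries.}
Let $c_j$ be the largest number of queries made by a call to $\sA_j$ in which all rounds are good. Then $c_0=1$ and, by \eqref{gamma},
\[
c_j\le3c_{j-1}+C\Lambda^3J^2\,8^{j\gamma_d/2}.
\]
Because $8^{\gamma_d/2}\ge4>3$, the last level dominates, and
\[
c_J\le C\Lambda^3J^2R_J^{\gamma_d/2}\le CT^{\gamma_d/2}(\log T)^5.
\]
We stop the method, with an arbitrary output, if it is about to exceed this budget or if one of its instructions cannot be carried out. Neither happens when all rounds are good.
\end{proof}

For fixed $L$ and $\Delta$, the two bounds are $\tilde O(\eps^{-4/3})$ and $\tilde O(\eps^{-7/4})$. The function class and the oracle are those of \cite{chewi}, and the probability of success is at least the $1/2$ that is required there. Their conjecture is therefore false:
\begin{center}
{\em With gradient queries alone, gradient ascent is not optimal in dimension two or three.}
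\end{center}

\section{Bounded domains}
\label{sec:box}

On a bounded box, no assumption on $\sup f-f(x_0)$ is needed, and rounds are useful in every dimension. Define
\[
q_2:=\frac23,\qquad q_3:=\frac78,\qquad q_d:=\frac{2\gamma_d}{\gamma_d+2}\quad\text{for }d\ge4.
\]

\begin{theorem}\label{thm:box}
Let $d\ge2$, and let $\cX$ be a box whose sides have length at most $s$. Given $L,\eps>0$, set $r:=\max\{2,Ls/\eps\}$. There is a randomized method that, for every $f$ with an $L$-Lipschitz gradient, makes at most $Cr^{q_d}(\log r)^5$ gradient queries and returns an $\eps$-stationary point with probability at least $1-1/r$.
\end{theorem}

\begin{proof}
After rescaling, the sides of $\cX$ have length at most $2r$.

When $d\le3$, we run the method of Theorem~\ref{thm:main} from any point of $\cX$, with $r$ in place of $T$. The bound on $\sup f$ was only used to rule out \eqref{task} at $j=J$. It is now ruled out because $R_J\ge32r$ exceeds the diameter of $\cX$.

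When $d\ge4$, we run two rounds, with $\alpha=\alpha'=0$, $\eta=r^{q_d}$ and $\Lambda=C_1\log r$. We let $n$ be the smallest power of two such that $n\ge4dr/\sqrt\eta$. Since $0<q_d<2$, we have $\eta\ge1$ and $n\le8dr/\sqrt\eta\le8dr$. For any box $Q\subset\cX$, we have $w\le\sqrt\eta/(2d)$, so Property~\ref{p1} holds. The climber takes $\lceil16\eta\rceil$ ascent steps, and Property~\ref{p3} holds by Lemma~\ref{lem:trap}(d). When $C_1$ is large enough, \eqref{Lambda} holds, and both rounds are good with probability at least $1-1/r$. We work on this event, and we assume that no climb finds a stationary point, as otherwise we are done.

The first round starts from any point, with $Q=\Omega=\cX$. Case (ii) of Theorem~\ref{thm:prototype} is impossible because $\Omega\subset\inter Q$. We thus obtain a point, a block, and a trap for the point inside the interior of the block. The second round starts from that point and that trap, with the block as $Q$, and case (ii) is impossible for the same reason. We obtain a point $y$ and a $0$-trap for $y$ contained in a block $B$. The sides of $B$ have length at most $2r/m^2\le2r/n\le\sqrt\eta/(2d)$, so its squared diameter is at most $\eta$.

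Finally, we take ascent steps from $y$. By Lemma~\ref{lem:step}(c), the first step reaches a height of at least $\sup_Bf-\eta$. By Lemma~\ref{lem:trap}(d), until a stationary point is found, each step stays in $B$ and gains at least $1/2$. A stationary point is therefore found within $2\eta+2$ steps.

By \eqref{gamma}, the total number of queries is at most $C\Lambda^3(r/\sqrt\eta)^{\gamma_d}+C\eta$, and $(r/\sqrt\eta)^{\gamma_d}=\eta$ by the choice of $q_d$. As before, we stop the method if it is about to exceed this budget or cannot proceed.
\end{proof}

For $d\ge3$, the best exponent in \cite{vavasis,bubeck,hollender} is $2(d-1)/(d+1)$. It equals $1$ when $d=3$, which is larger than $q_3$. In general, it is the value of the increasing function $\gamma\mapsto2\gamma/(\gamma+2)$ at $\gamma=d-1$, and
\[
(d-1)-\gamma_d=\frac{(d-2)(3d-7)}{2(3d-5)}>0,\quad\forall d\ge3.
\]
Hence $q_d<2(d-1)/(d+1)$ for every $d\ge3$. For example, $q_4=16/15$ against $6/5$, and $q_5=7/6$ against $4/3$. We note that the earlier algorithms are deterministic and use the values of $f$, whereas ours is randomized and does not.

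\section{Discussion}
\label{sec:discussion}

Our results answer the question of \cite{chewi}, but they do not identify the optimal rates. We mention two problems that we were not able to resolve.

{\em The exact rate in the plane.}
The lower bound of \cite{chewi} on the line carries over to every dimension. Together with Theorem~\ref{thm:main}, it places the randomized complexity on $\bbR^2$ between $\eps^{-1}$ and $\eps^{-4/3}$, up to logarithmic factors. The exponent $4/3$ comes entirely from Lemma~\ref{lem:quadrature}, and the error rate $k^{-3/2}$ in that lemma is optimal for randomized quadrature of Lipschitz functions \cite{bakhvalov}. A better quadrature rule will therefore not close the gap. It would seem that a faster method has to confine the climb without comparing the heights of distant points.

{\em Dimension four and beyond.}
On an unbounded domain, the recursion in Theorem~\ref{thm:main} improves on gradient ascent only when $\gamma_d<2$, and we have $\gamma_4=16/7$. We do not know whether a randomized method that sees only gradients can beat $\eps^{-2}$ on $\bbR^4$. If the lower bound conjectured in \cite{chewi} holds in some fixed dimension, that dimension is at least four.

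\appendix

\section{Auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Write $g:=\nabla f(x)$ and $u:=x^+-x$. The projection onto the convex set $\cX$ satisfies
\begin{equation}\label{proj}
(g-u)^\top(y-x^+)\le0,\quad\forall y\in\cX.
\end{equation}

(a) By \eqref{proj} and the Lipschitz property of the gradient, for all $y\in\cX$,
\[
\nabla f(x^+)^\top(y-x^+)\le\big(\nabla f(x^+)-g+u\big)^\top(y-x^+)\le2\|u\|\,\|y-x^+\|.
\]

(b) Taking $y=x$ in \eqref{proj} gives $g^\top u\ge\|u\|^2$. For $t\in[0,1]$, \eqref{taylor} and $\|u\|>1$ then give
\[
f(x+tu)-f(x)\ge(t-t^2/2)\|u\|^2\ge\tfrac12t\|u\|.
\]

(c) The point $x^+$ maximizes $M(y):=f(x)+g^\top(y-x)-\frac12\|y-x\|^2$ over $\cX$. Using \eqref{taylor} twice, we get $f(x^+)\ge M(x^+)\ge M(y)\ge f(y)-\|y-x\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
The hyperplanes that contain the facets of the blocks cut $\cX$ into finitely many boxes, which we call cells. The blocks are among the cells. Let $\cU$ be a union of blocks, and let $b\in\partial\cU$.

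The cells that contain $b$ cover a neighborhood of $b$ in $\cX$. Since $\cU$ is closed and $b$ is not interior to it, at least one of these cells is a block of the union, and at least one is not. Each of them is obtained by choosing, in every coordinate, one of at most two adjacent intervals. We can therefore pass from any of them to any other by changing one coordinate at a time, and two consecutive cells in such a sequence share a facet that contains $b$.

Some consecutive pair thus consists of a block of the union and a cell that is not a block of the union. Their common facet has cells on both sides, so it is not contained in a facet of $\cX$. It is a wall with the required property.
\end{proof}

\end{document}
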